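\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\sZ}{\mathbb{Z}}
\newcommand{\sR}{\mathbb{R}}
\newcommand{\sS}{\mathbb{S}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ind}{\mathbf{1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rk}[thm]{Remark}

\title{The Lipschitz continuity of the time constant for Bernoulli percolation, without renormalization or lattice animals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract}: We consider supercritical Bernoulli bond percolation on $\sZ^d$, $d\geq2$, and the time constant $\mu_p$ of its chemical distance. Cerf and Dembin proved that $p\mapsto\mu_p$ is Lipschitz continuous on $[p_0,1]$ for every $p_0>p_c(d)$. We give a short proof of their theorem. It rests on two observations. The event that a box is needed by the geodesic is increasing in the edges of that box, and the probability of the two-arms event decays exponentially even after conditioning on an increasing event.

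\section{Introduction}

In first passage percolation, which goes back to Hammersley and Welsh \cite{HW}, the edges of the lattice $(\sZ^d,\E^d)$, $d\geq2$, carry independent passage times with a common law $G$. The travel time from $0$ to $nx$ grows linearly in $n$, at a deterministic rate $\mu_G(x)$ called the time constant. We are concerned with the laws
$$G_p=p\delta_1+(1-p)\delta_\infty\,,\qquad p>p_c(d)\,,$$
where $p_c(d)$ is the critical parameter of bond percolation. The travel time is then the chemical distance $D$, that is, the graph distance in a Bernoulli percolation of parameter $p$. The time constant $\mu_p=\mu_{G_p}$ was constructed by Garet and Marchand \cite{GM04,GM10}; see also Cerf and Th\'eret \cite{CT}.

For finite passage times, the continuity of $G\mapsto\mu_G$ is due to Cox \cite{Cox}, Cox and Kesten \cite{CK} and Kesten \cite{Kesten}. Garet, Marchand, Procaccia and Th\'eret \cite{GMPT} extended it to laws with an atom at infinity. Dembin \cite{Dembin} then showed that $p\mapsto\mu_p$ is Lipschitz away from $p_c(d)$ up to a logarithmic factor, and Cerf and Dembin removed the logarithm. Below, $\sS^{d-1}$ is the Euclidean unit sphere.

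\begin{thm}[Cerf and Dembin \cite{CD}]\label{thmmain}
For every $p_0>p_c(d)$, there is a constant $\kappa_0=\kappa_0(d,p_0)$ such that
$$\forall p,q\in[p_0,1]\qquad\sup_{x\in\sS^{d-1}}|\mu_p(x)-\mu_q(x)|\leq\kappa_0|q-p|\,.$$
\end{thm}

\noindent When $p$ decreases, some edges of the geodesic become closed and have to be bypassed. A bypass around a fixed edge is typically short. The difficulty is that the geodesic depends on the configuration, and might favour the edges which are hard to bypass. Cerf and Dembin overcome this with a multiscale renormalization which controls all paths at once. Can, Nakajima and Nguyen \cite{CNN} found a simpler proof, which also covers random finite passage times. They truncate the passage times and show that this preserves the time constant. They then apply Russo's formula, bound the cost of closing an edge by an effective radius, and estimate this radius by a one-step renormalization. Finally they control the length of the geodesic and sum the radii along it, using greedy lattice animals with dependent weights. Dubin and Gorski \cite{DG} adapted this method, with some simplifications, to continuum percolation. Their proof also relies on lattice animals.

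Our aim is to prove theorem \ref{thmmain} with no estimate that is uniform over paths. We deduce it from the following inequality, which holds at every finite distance.

\begin{thm}\label{thmfinite}
For every $p_0>p_c(d)$, there is a constant $K=K(d,p_0)$ such that, for all $y\in\sZ^d$, all real $m>0$ and all $p_0\leq p\leq q\leq1$,
$$0\leq\E_p\big[\min(D(0,y),m)\big]-\E_q\big[\min(D(0,y),m)\big]\leq Km(q-p)\,.$$
\end{thm}

\noindent Let us describe the argument. Suppose that closing an edge $e$ lengthens the geodesic by more than the volume of the box of radius $r$ around $e$. Then two events occur. First, the endpoints of $e$ are joined to the boundary of the box by two arms which are not connected inside it. Second, the box is needed, meaning that the distance increases when all its edges are closed. The second event is \emph{increasing} in the edges of the box. The first one is not monotone. However, the classical proof that it is unlikely uses only lower bounds on the probabilities of increasing events, and by the Harris inequality such bounds survive a conditioning on an increasing event. So a box which is needed contains two arms with exponentially small conditional probability. A needed box meets the geodesic, hence there are $O(r^dm)$ of them, and it only remains to sum over $r$.

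The use of Russo's formula to bypass one edge at a time is taken from \cite{CNN}; Wu and Feng \cite{WF} had applied this formula to time constants earlier. Bypasses are obtained from a local uniqueness event in \cite{DG} as well. The shell-by-shell estimate of the two-arms event is classical: see lemma 7.89 in \cite{Grimmett}, and \cite{CCN} for an earlier argument of this kind. The idea of modifying a box crossed by the geodesic goes back to van den Berg and Kesten \cite{vdBK}. As in \cite{CD}, we pass to the limit on the event that both endpoints are in the infinite cluster. What we add is the conditional form of the two-arms estimate, and its combination with the monotonicity above. Apart from the existence of $\mu_p$, which is needed to state the theorem, we quote only textbook facts. We do not treat the more general passage times considered in \cite{CD,CNN}.

The paper is organized as follows. Section \ref{secdefs} fixes the notation and lists the quoted results. Section \ref{secbypass} is deterministic and bounds the cost of closing one edge. Section \ref{secarms} contains the conditional two-arms estimate. The two theorems are proved in section \ref{secconclusion}.

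\section{Definitions and preliminary results}\label{secdefs}

We identify a configuration $\omega$ with its set of open edges, and we denote by $\Prb_p$ and $\E_p$ the probability and the expectation for the percolation of parameter $p$. We write $t_+=\max(t,0)$. The chemical distance $D(x,y)$ is the smallest number of edges of an open path from $x$ to $y$, and it is infinite if there is no such path. For $p>p_c(d)$, there is almost surely a unique infinite open cluster $\sC$, and $\theta(p)=\Prb_p(0\in\sC)$ is positive and non-decreasing in $p$. Let $\widetilde x$ be the vertex of $\sC$ closest to $x$ for the norm $\|\cdot\|_1$, ties being broken by a fixed rule. The time constant is defined by the following result.

\begin{prop}[\cite{GM10,CT}]\label{propmu}
For $p>p_c(d)$, there is a norm $\mu_p$ on $\sR^d$ such that
$$\forall x\in\sZ^d\qquad\lim_{n\to\infty}\frac{D(\widetilde0,\widetilde{nx})}{n}=\mu_p(x)\qquad\text{in $\Prb_p$-probability.}$$
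\end{prop}

\noindent We use two general tools from chapter 2 of \cite{Grimmett}. The Harris inequality states that, under a product measure, two increasing events are positively correlated. Equivalently, an increasing event and a decreasing event are negatively correlated. Russo's formula states that, if $F$ depends on finitely many edges, then for $0<p\leq1$,
\begin{equation}\label{eqrusso}
\frac{d}{dp}\E_p[F]=\frac1p\sum_{e\in\E^d}\E_p[\nabla_eF]\,,\qquad\text{where}\quad\nabla_eF(\omega)=F(\omega)-F(\omega\setminus\{e\})\,.
\end{equation}
For $d\geq3$, we need the following standard form of the theorem of Grimmett and Marstrand \cite{GrM}.

\begin{lem}[lemma 7.78 in \cite{Grimmett}]\label{lemslab}
Let $d\geq3$ and $p_0>p_c(d)$. There are an integer $L\geq1$ and $\delta\in\,]0,1[$ such that, for all $n\geq1$ and all vertices $u,v$ of the slab $T_n=[-n,n]^{d-1}\times[0,L]$,
$$\Prb_{p_0}(\text{$u$ and $v$ are joined by an open path in $T_n$})\geq\delta\,.$$
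\end{lem}

\noindent For $d=2$, we use circuits instead. For an integer $r\geq1$, let $O_r$ be the event that the annulus $\{z\in\sZ^2:2\leq\|z\|_\infty\leq r-1\}$ contains an open circuit surrounding the origin.

\begin{lem}\label{lemcircuit}
Let $d=2$ and $p_0>p_c(2)$. There is $c>0$ such that
$$\forall r\geq1\qquad\Prb_{p_0}(O_r^c)\leq12\exp(-c(r-2))\,.$$
\end{lem}

\begin{proof}
We may assume that $r\geq3$. If $O_r$ fails, then a dual path crossing only closed edges joins one of the twelve dual vertices of supremum norm $3/2$ to a dual vertex of supremum norm $r-1/2$. Since $p_c(2)=1/2$, the dual percolation is subcritical, so the radius of a dual cluster has an exponential tail (theorems 11.11 and 5.4 in \cite{Grimmett}).
\end{proof}

\section{Construction of the bypasses}\label{secbypass}

We write each edge as $e=\langle a,b\rangle$, where $b-a$ is a vector of the canonical basis, and we call $a$ the base point of $e$. Each vertex is the base point of $d$ edges. For an integer $r\geq0$, we set
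$$B_r(e)=\{z\in\sZ^d:\|z-a\|_\infty\leq r\}\,,\qquad V_r=|B_r(e)|=(2r+1)^d\,.$$
For $r\geq1$, let $\partial B_r(e)=B_r(e)\setminus B_{r-1}(e)$, and let $\cE_r(e)$ be the set of edges with at least one endpoint in $B_{r-1}(e)$. This set contains $e$, and its edges have both endpoints in $B_r(e)$. A path which starts in $B_r(e)$ uses only edges of $\cE_r(e)$ until its first visit to $\partial B_r(e)$.

\begin{defn}
For $r\geq1$, the \emph{two-arms event} $A_r(e)$ occurs if, using only the open edges of $\cE_r(e)\setminus\{e\}$, both $a$ and $b$ are connected to $\partial B_r(e)$, but $a$ is not connected to $b$. Paths of length zero are allowed. We let $A_0(e)$ be the sure event.
\end{defn}

\noindent Stopping the arms at their first visit to $\partial B_r(e)$ shows that $A_{r+1}(e)\subset A_r(e)$.

We now fix $y\in\sZ^d$ and $m>0$, and we consider
$$F=\big(m-D(0,y)\big)_+=m-\min(D(0,y),m)\,.$$
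This function is increasing, takes its values in $[0,m]$, and depends only on the edges in $[-m,m]^d$. If $F>0$, we let $\gamma$ be a shortest open path from $0$ to $y$, chosen by a fixed rule. If $F=0$, we set $\gamma=\emptyset$. In both cases $\gamma$ has at most $m$ edges, and closing any set of edges outside $\gamma$ leaves $F$ unchanged.

\begin{defn}
For $r\geq1$, we say that the box $B_r(e)$ is \emph{needed} if the following event occurs:
$$H_r(e)=\big\{\,\omega:F(\omega)>F(\omega\setminus\cE_r(e))\,\big\}\,.$$
\end{defn}

\begin{lem}\label{lemneeded}
Let $r\geq1$. For every edge $e$, the event $H_r(e)$ is preserved by opening edges of $\cE_r(e)$. Moreover, in every configuration,
$$\sum_{e\in\E^d}\ind_{H_r(e)}\leq d\,V_r\,m\,.$$
\end{lem}

\begin{proof}
Opening edges of $\cE_r(e)$ cannot decrease $F(\omega)$, and it does not change $F(\omega\setminus\cE_r(e))$. This proves the first assertion. If $H_r(e)$ occurs, then $\cE_r(e)$ contains an edge $f$ of $\gamma$, so the base points of $e$ and $f$ are within supremum distance $r$. There are at most $m$ choices for $f$, and then at most $dV_r$ choices for $e$.
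\end{proof}

\noindent For $e=\langle a,b\rangle$, we set $\rho(e)=\min(\|a\|_\infty,\|a-y\|_\infty)$.

\begin{prop}[Cost of closing an edge]\label{propcost}
For every edge $e$, we have
$$\nabla_eF\;\leq\;V_1\ind_{\{e\in\gamma\}}+\sum_{r=1}^{\rho(e)-1}V_{r+1}\ind_{A_r(e)\cap H_r(e)}+m\,\ind_{A_{\rho(e)}(e)}\,.$$
\end{prop}

\begin{proof}
Since $\nabla_eF\leq m$, the case $\rho(e)=0$ is clear. We may therefore assume that $\rho(e)\geq1$ and $\nabla_eF>0$, which forces $e\in\gamma$. We claim that
\begin{equation}\label{eqclaim}
\forall r\in\{1,\dots,\rho(e)\}\qquad\{\nabla_eF>V_r\}\subset A_r(e)\cap H_r(e)\,.
\end{equation}
Suppose that $\nabla_eF>V_r$. As $e\in\cE_r(e)$, we have $F(\omega\setminus\cE_r(e))\leq F(\omega\setminus\{e\})<F(\omega)$, so $H_r(e)$ occurs. Neither $0$ nor $y$ lies in $B_{r-1}(e)$. Hence the two pieces of $\gamma\setminus\{e\}$ connect $a$ and $b$ to $\partial B_r(e)$ through open edges of $\cE_r(e)\setminus\{e\}$. If these edges also connected $a$ to $b$, they would do so by a self-avoiding path in $B_r(e)$, which has fewer than $V_r$ edges. Replacing $e$ by this bypass in $\gamma$ would give $\nabla_eF\leq V_r$, a contradiction. Thus $A_r(e)$ occurs, and \eqref{eqclaim} is proved.

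Now either $\nabla_eF\leq V_1$, or $V_r<\nabla_eF\leq V_{r+1}$ for some $r\in\{1,\dots,\rho(e)-1\}$, or $V_{\rho(e)}<\nabla_eF\leq m$. By \eqref{eqclaim}, in each case the corresponding term of the right-hand side is at least $\nabla_eF$.
\end{proof}

\section{Control of the probability of the two-arms event}\label{secarms}

The next proposition replaces both the renormalization and the lattice animals of the earlier proofs.

\begin{prop}\label{proparms}
Let $p_0>p_c(d)$. There are constants $C\geq1$ and $c>0$, depending only on $d$ and $p_0$, with the following property. For every edge $e$, every $r\geq1$, and every event $H$ which is preserved by opening edges of $\cE_r(e)$,
$$\forall p\in[p_0,1]\qquad\Prb_p\big(A_r(e)\cap H\big)\leq C\exp(-cr)\,\Prb_p(H)\,.$$
\end{prop}

\begin{proof}
We may assume that the base point $a$ is the origin, and we drop $e$ from the notation. The event $A_r$ depends only on the edges of $\cE_r$. By conditioning on all the other edges, we reduce to the case where $H$ too depends only on the edges of $\cE_r$. Then $H$ is an increasing event.

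Suppose first that $d=2$. A circuit realizing $O_r$ is made of edges of $\cE_r\setminus\{e\}$, and it meets every path from $B_1$ to $\partial B_r$. It would connect the two arms, so $A_r\subset O_r^c$. The event $O_r^c$ is decreasing, and the Harris inequality gives
$$\Prb_p(A_r\cap H)\leq\Prb_p(O_r^c)\,\Prb_p(H)\leq\Prb_{p_0}(O_r^c)\,\Prb_p(H)\,.$$
We conclude with lemma \ref{lemcircuit}.

Suppose now that $d\geq3$, and let $L$ and $\delta$ be given by lemma \ref{lemslab}. For $s\geq1$, the shell $S_s=B_{s+L}\setminus B_{s-1}$ is the union of the $2d$ slabs
$$\{z\in B_{s+L}:s\leq\pm z_i\leq s+L\}\,,\qquad1\leq i\leq d\,.$$
Each of them is a copy of $T_{s+L}$, and two slabs with different indices $i$ intersect. Given $u,v\in S_s$, choose a slab containing $u$, a slab containing $v$, and a third slab whose index differs from the indices of the first two. The third slab meets both of the others. By lemma \ref{lemslab}, the Harris inequality and monotonicity in $p$, the increasing event $J_s(u,v)$ that an open path joins $u$ to $v$ in $S_s$ satisfies
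\begin{equation}\label{eqshell}
\Prb_p(J_s(u,v))\geq\delta^3\,.
\end{equation}
The edges with both endpoints in $S_s$ belong to $\cE_{s+L+1}\setminus\cE_s$. In particular, $e$ is not one of them.

Let us condition on the configuration $\xi$ of the edges of $\cE_s$, and assume that $\xi$ realizes $A_s$. Choose, as a function of $\xi$, vertices $u,v\in\partial B_s$ which are connected to $a$ and $b$ respectively by open edges of $\cE_s\setminus\{e\}$. If $J_s(u,v)$ occurs, then $a$ and $b$ are connected by open edges of $\cE_{s+L+1}\setminus\{e\}$, so $A_{s+L+1}$ fails. Given $\xi$, the edges outside $\cE_s$ are still independent with parameter $p$. As functions of these edges, $H$ is increasing and $J_s(u,v)^c$ is decreasing. The Harris inequality and \eqref{eqshell} yield
$$\Prb_p(A_{s+L+1}\cap H\mid\xi)\leq\Prb_p(J_s(u,v)^c\cap H\mid\xi)\leq(1-\delta^3)\,\Prb_p(H\mid\xi)\,.$$
We average over the configurations $\xi$ realizing $A_s$. Since $A_{s+L+1}\subset A_s$, we get
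$$\Prb_p(A_{s+L+1}\cap H)\leq(1-\delta^3)\,\Prb_p(A_s\cap H)\,.$$
Iterating from $s=1$, and using again that the events $A_s$ decrease with $s$, we obtain
$$\Prb_p(A_r\cap H)\leq(1-\delta^3)^{\lfloor(r-1)/(L+1)\rfloor}\,\Prb_p(H)\,,$$
which is a bound of the required form.
\end{proof}

\begin{rk}
Estimates for a fixed path are usually transferred to the geodesic by a union bound, at the price of a combinatorial factor. Proposition \ref{proparms} makes this step unnecessary, because it applies directly to the event $H_r(e)$, however small its probability is. The uniformity in $p$ is automatic, since lemmas \ref{lemslab} and \ref{lemcircuit} concern monotone events.
\end{rk}

\section{Conclusion}\label{secconclusion}

\subsection{Finite distances: proof of theorem \ref{thmfinite}}

Let $F$ be as in section \ref{secbypass} and let $p\in[p_0,1]$. By lemma \ref{lemneeded}, we can apply proposition \ref{proparms} with $H=H_r(e)$, and for every $r\geq1$ we have
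$$\sum_{e\in\E^d}\Prb_p\big(A_r(e)\cap H_r(e)\big)\leq C\exp(-cr)\sum_{e\in\E^d}\Prb_p(H_r(e))\leq C\exp(-cr)\,d\,V_r\,m\,.$$
Taking for $H$ the sure event gives $\Prb_p(A_r(e))\leq C\exp(-cr)$, which also holds for $r=0$. There are at most $2dV_r$ edges $e$ with $\rho(e)=r$, and $\gamma$ has at most $m$ edges. We take expectations in proposition \ref{propcost} and sum over $e$. By Russo's formula \eqref{eqrusso},
$$0\leq\frac{d}{dp}\E_p[F]\leq\frac{m}{p_0}\Big(V_1+Cd\sum_{r\geq1}V_rV_{r+1}\exp(-cr)+2Cd\sum_{r\geq0}V_r\exp(-cr)\Big)\,.$$
Both series converge, so the right-hand side equals $Km$ for a finite constant $K=K(d,p_0)$. Integrating in $p$ proves the theorem.\qed

\subsection{The time constant: proof of theorem \ref{thmmain}}

Let $p,q\in[p_0,1]$, in either order, and let $x\in\sZ^d\setminus\{0\}$. For $n\geq1$, we set
$$F_n=\big(n\mu_p(x)-D(0,nx)\big)_+\,,\qquad U_n=\{0\in\sC,\ nx\in\sC\}\,.$$
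Theorem \ref{thmfinite}, applied with $y=nx$ and $m=n\mu_p(x)$, gives
\begin{equation}\label{eqFn}
\frac1n\E_q[F_n]-\frac1n\E_p[F_n]\leq K\mu_p(x)\,(q-p)_+\,.
\end{equation}
Let $t\in\{p,q\}$. On $U_n$, we have $D(0,nx)=D(\widetilde0,\widetilde{nx})$. If $U_n$ fails and $F_n>0$, then the cluster of $0$ is finite and contains $nx$, hence it has at least $n$ vertices. The $\Prb_t$-probability of this event tends to $0$ as $n\to\infty$. Since $0\leq F_n/n\leq\mu_p(x)$, proposition \ref{propmu} and bounded convergence imply that
$$\frac1n\E_t[F_n]=\Prb_t(U_n)\,\big(\mu_p(x)-\mu_t(x)\big)_++o(1)\,.$$
For $t=p$, the main term vanishes. For $t=q$, the Harris inequality gives $\Prb_q(U_n)\geq\theta(q)^2\geq\theta(p_0)^2$. Letting $n$ go to infinity in \eqref{eqFn}, we obtain
\begin{equation}\label{eqfinal}
\theta(p_0)^2\,\big(\mu_p(x)-\mu_q(x)\big)_+\leq K\mu_p(x)\,(q-p)_+\,.
\end{equation}
As $\mu_p$ and $\mu_q$ are norms, this inequality extends to rational $x$ by homogeneity, and then to all $x\in\sR^d$ by continuity. The case $q\leq p$ of \eqref{eqfinal} shows that $p\mapsto\mu_p(x)$ is non-increasing on $[p_0,1]$. The case $p\leq q$ then gives
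$$\forall x\in\sR^d\qquad0\leq\mu_p(x)-\mu_q(x)\leq\frac{K}{\theta(p_0)^2}\,\mu_{p_0}(x)\,(q-p)\,.$$
Theorem \ref{thmmain} follows, with $\kappa_0=K\,\theta(p_0)^{-2}\max_{x\in\sS^{d-1}}\mu_{p_0}(x)$.\qed

\end{document}
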